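\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
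\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rgamma}{\mathbf{R}\Gamma}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\CN}{C_{\mathrm{Nek}}}
\newcommand{\CP}[1]{C_{\mathrm{PT},#1}}

\begin{document}

\title[Selmer and Poitou-Tate complexes]{On the comparison of Selmer complexes and Poitou-Tate complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macias Castillo and Sano have shown that the reduction of a Selmer complex modulo $p^n$ is canonically quasi-isomorphic to a two-term ``Poitou-Tate complex'', and have found the sign with which this comparison respects duality. We give a short proof of their theorem, with the sign and with Gorenstein coefficients, from classical local and global duality. The proof also replaces their hypothesis on core vertices by a weaker condition, which turns out to be necessary.
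\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Local conditions on a Galois representation can be imposed on cochains or on cohomology classes. The first choice leads to the Selmer complexes of Nekov\'a\v{r} \cite{nekovar}. The second leads to the Selmer groups and localization maps on which Mazur and Rubin \cite{MR} base the theory of Kolyvagin systems.

The main theorem of Macias Castillo and Sano \cite[Theorems 1.1 and 2.20]{MS} says that, with finite coefficients and enough auxiliary primes, the two choices give the same object of the derived category. They use it to describe Stark systems by determinants of Selmer complexes, and to compare two definitions of derived $p$-adic heights. The purpose of this article is to give a simpler proof of that theorem.

\subsection{The comparison theorem}

Let $T$ be a $p$-adic representation of a number field $K$, unramified outside a finite set $S$ and equipped with Greenberg local conditions. The coefficient ring is a local Gorenstein order $\cR$ over a ring of $p$-adic integers with uniformizer $\pi$. These data determine a Selmer complex $\CN$ and a Selmer structure $\cF$ on $A_n:=T/\pi^nT$. Relaxing $\cF$ at a set $\Sigma\subset S$ of finite places gives the Poitou-Tate complex
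$$\CP{\Sigma}:=\Bigl[H^1_{\cF^\Sigma}(K,A_n)\to\bigoplus_{v\in\Sigma}H^1_{/\cF}(K_v,A_n)\Bigr].$$
Suppose that the dual Selmer group of $\cF^\Sigma$ vanishes. Then $H^1(\CP{\Sigma})$ is the Selmer group of $\cF$, and $H^2(\CP{\Sigma})$ is the dual of the Selmer group of $\cF^\ast$. For $i=1,2$ there are maps
$$H^i(\CP{\Sigma})\xleftarrow{\ \kappa_i\ }H^i(\CN)/\pi^n\xrightarrow{\ q_i\ }H^i(\CN/\pi^n).$$
Here $\kappa_2$ comes from the global cup product, and the other three come from reduction modulo $\pi^n$.

\begin{theorem}[See Theorem \ref{main}]\label{thm1}
Assume Hypothesis \ref{hyp tech} and that the dual Selmer group of $\cF^\Sigma$ vanishes. Then there is a canonical $\cR$-linear quasi-isomorphism $\varphi:\CP{\Sigma}\to\CN/\pi^n$, and
$$H^1(\varphi)\circ\kappa_1=q_1,\qquad H^2(\varphi)\circ(-\kappa_2)=q_2.$$
\end{theorem}

Hypothesis \ref{hyp tech} is the standing hypothesis of \cite{MS}. The vanishing condition is one of the three conditions that define a core vertex there. Thus Theorem \ref{thm1} contains the theorem of Macias Castillo and Sano (see Remark \ref{rem recover}).

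\subsection{The method}

The complex $\CN/\pi^n$ is the shifted cone of a localization map $f$ from global cochains to local ones, and the Poitou-Tate complex for the largest $\Sigma$ is the map $H^1(f)$. The proof rests on one fact:
\begin{center}
\emph{$H^i(f)$ is bijective for every $i\neq1$.}
\end{center}
In degree two this is read off from the Poitou-Tate sequence. Everything except $H^1(f)$ therefore cancels in the cone. The sign is the one in the differential of a shifted cone.

\begin{remark}
The proof in \cite[\S 2.3]{MS} extends a construction of Burns and Macias Castillo \cite[Lemma 10.7]{BMC}. It builds a torsion-free truncated model of $\CN$, defines $\varphi$ by lifting cochains to $T$, and then treats the two degrees separately. Degree two requires Nekov\'a\v{r}'s duality theorem and a control theorem for the dual Selmer group. Degree one requires an injectivity computation and a count of orders, which uses perfectness, an Euler characteristic formula and an assumption on the core rank. None of these steps occurs below.

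The formulas that define $\varphi$, and the use of cohomology with compact support to describe $\kappa_2$, are taken from these works. What changes is that we reduce modulo $\pi^n$ before truncating. Then $\varphi$ is an inclusion of complexes whose cokernel is visibly acyclic, and the bijectivity of $\kappa_2$ is a consequence of the theorem.
\end{remark}

\begin{remark}
For the complex $\rgamma(G_{K,S},A_n)$, a two-term presentation was obtained earlier by Kataoka \cite[Proposition 5.8]{kataoka}; see also Kataoka and Sano \cite[Proposition 3.23]{KS}. That work is close to ours in spirit, since there too a large set of auxiliary primes forces a map in a long exact sequence to be bijective. It does not address the sign (see \cite[Remark 1.4]{MS}). We claim no novelty for truncation, or for the principle that killing a dual Selmer group makes localization injective on $H^2$, which is familiar from Galois deformation theory \cite{ramakrishna}. For a general dictionary between the two kinds of local condition, see Bullach and Burns \cite[\S 3.2]{BB}.
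\end{remark}

\subsection{Organization}

We define the two complexes in \S\S\ref{sec nek} and \ref{sec PT}, and compute the local cohomology in Lemma \ref{lem local}. The maps $\kappa_i$ and $q_i$ are defined in \S\ref{sec statement}, where the theorem is stated. It is proved in \S\ref{sec proof}. In \S\ref{sec compl} we show that $\varphi$ is compatible with enlarging $S$, that the vanishing condition is necessary, and that the assumption on the core rank in \cite{MS} always holds.

\subsection{Notation}

Throughout, $p$ is an odd prime and $K$ is a number field. We fix a finite set $S$ of places of $K$ containing the infinite places and the set $S_p$ of places above $p$. Its subset of finite places is $S_f$, and $G_{K,S}$ is the Galois group of the largest extension of $K$ unramified outside $S$. The inertia subgroup of $G_{K_v}$ is $I_v$.

We write $\rgamma(G,-)$ for the actual complex of continuous cochains of a profinite group $G$, and $\rgamma(K_v,-)$ when $G=G_{K_v}$. The restriction of a global cochain or class $z$ to $G_{K_v}$ is $z_v$. For a $\ZZ_p$-module $N$ we put $N^\vee:=\Hom_{\ZZ_p}(N,\QQ_p/\ZZ_p)$.

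Two-term complexes lie in degrees one and two. For a map of complexes $f:X\to Y$ we put $\Fib(f):=\Cone(f)[-1]$, with the signs of \cite{nekovar} and \cite{MS}:
\begin{equation}\label{fib}
\Fib(f)^i=X^i\oplus Y^{i-1},\qquad d(x,y)=(dx,\,-f(x)-dy).
\end{equation}
In its long exact sequence, $\partial:H^{i-1}(Y)\to H^i(\Fib(f))$ denotes the map induced by $y\mapsto(0,y)$.

\section{Selmer complexes}

\subsection{Nekov\'a\v{r}'s Selmer complexes}\label{sec nek}

Let $\cO$ be the ring of integers of a finite extension $\Phi$ of $\QQ_p$, with uniformizer $\pi$, and let $\cR$ be a local Gorenstein $\cO$-order. We fix a continuous representation $T$ of $G_{K,S}$ on a finite free $\cR$-module and, for $v\in S_p$, a $G_{K_v}$-equivariant exact sequence of free $\cR$-modules
$$\sF_v:\ 0\to T_v^+\to T\to T_v^-\to0.$$
As in \cite{MS}, the modules $T^{I_v}$ for $v\in S_f\setminus S_p$ are taken to be $\cR$-free, although only Corollary \ref{cor rank} will use this. We fix $n\geq1$ and put
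$$\cR_n:=\cR/\pi^n,\quad A_n:=T/\pi^n,\quad V:=T\otimes_\cO\Phi,\quad A:=V/T.$$
The modules $A_{n,v}^\pm$ and $A_v^\pm$ are formed from $T_v^\pm$ in the same way.

For $v\in S_p$, put $U_v^\pm(T):=\rgamma(K_v,T_v^\pm)$. For $v\in S_f\setminus S_p$, put
$$U_v^+(T):=\rgamma(G_{K_v}/I_v,T^{I_v}),\quad U_v^-(T):=\Cone\bigl(U_v^+(T)\xrightarrow{-\Inf}\rgamma(K_v,T)\bigr).$$
In both cases we \emph{define} $U_v^\pm(A_n)$ to be the termwise quotient $U_v^\pm(T)/\pi^n$.

If a profinite group $G$ acts continuously on a finite free $\cO$-module $N$, then
\begin{equation}\label{reduction}
0\to\rgamma(G,N)\xrightarrow{\pi^n}\rgamma(G,N)\to\rgamma(G,N/\pi^n)\to0
\end{equation}
is exact, because $N\to N/\pi^n$ has a continuous section as a map of sets. So for $M\in\{T,A_n\}$ and $v\in S_f$ we have an exact triangle
\begin{equation}\label{triangle}
U_v^+(M)\to\rgamma(K_v,M)\to U_v^-(M).
\end{equation}

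\begin{definition}
For $M\in\{T,A_n\}$ we put
$$C(M):=\Fib\Bigl(\loc_M:\rgamma(G_{K,S},M)\to\bigoplus_{v\in S_f}U_v^-(M)\Bigr).$$
\emph{Nekov\'a\v{r}'s Selmer complex} is $\CN:=C(T)$.
\end{definition}

By (\ref{reduction}), the sequence
\begin{equation}\label{reduction C}
0\to C(T)\xrightarrow{\pi^n}C(T)\to C(A_n)\to0
\end{equation}
is exact. Hence $C(A_n)$ represents $\CN/\pi^n:=\CN\lotimes_\cR\cR_n$.

\subsection{Poitou-Tate complexes}\label{sec PT}

We use the classical duality theorems in the following form. Let $N$ be a finitely generated $\ZZ_p$-module with a continuous action of $G_{K_v}$ ($v$ finite) or of $G_{K,S}$. The infinite places play no role, as $p$ is odd.
\begin{itemize}
\item[(D1)] The groups $H^i(K_v,N)$, respectively $H^i(G_{K,S},N)$, are finitely generated over $\ZZ_p$ and vanish for $i\geq3$ \cite[(7.1.8), (8.3.18), (8.3.20), (2.7.6)]{NSW}.
\item[(D2)] The pairing $\inv_v(\cdot\cup\cdot)$ identifies $H^i(K_v,N)$ with $H^{2-i}(K_v,N^\vee(1))^\vee$ \cite[Theorem 1.4.1]{rubin}.
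\item[(D3)] Let $\Sha^1_S(-)$ be the kernel of $H^1(G_{K,S},-)\to\bigoplus_{v\in S_f}H^1(K_v,-)$. For finite $N$ there is an exact sequence
\begin{multline*}
\qquad 0\to\Sha^1_S(N^\vee(1))^\vee\to H^2(G_{K,S},N)\\
\to\bigoplus_{v\in S_f}H^2(K_v,N)\to H^0(K,N^\vee(1))^\vee\to0,
\end{multline*}
in which the middle map is localization and the last is given by (D2) \cite[(8.6.7), (8.6.10)]{NSW}.
\end{itemize}

For $M\in\{T,A_n\}$, the Selmer structure $\cF$ is given by
$$H^1_\cF(K_v,M):=\begin{cases}\im\bigl(H^1(K_v,M_v^+)\to H^1(K_v,M)\bigr)&\text{if }v\in S_p,\\ H^1_f(K_v,M)&\text{if }v\in S_f\setminus S_p.\end{cases}$$
Recall that $H^1_f(K_v,T)$ is the preimage of $H^1_{\rm ur}(K_v,V)$, and that $H^1_f(K_v,A_n)$ is the image of $H^1_f(K_v,T)$ \cite[\S 1.3 and Lemma 1.3.8(i)]{rubin}. We write $H^1_{/\cF}(K_v,M)$ for $H^1(K_v,M)/H^1_\cF(K_v,M)$.

The dual structure $\cF^\ast$ on $M^\vee(1)$ consists of the orthogonal complements under (D2). For $\Sigma\subset S_f$, the structure $\cF^\Sigma$ agrees with $\cF$ outside $\Sigma$ and imposes no condition at $\Sigma$. The Selmer group of a structure, such as $H^1_\cF(K,M)$, is the group of classes of $G_{K,S}$ that satisfy its conditions at all $v\in S_f$.

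Global duality \cite[Theorem 2.3.4]{MR} gives the exact sequence
\begin{multline}\label{PT}
0\to H^1_\cF(K,A_n)\to H^1_{\cF^\Sigma}(K,A_n)\xrightarrow{\lambda_\Sigma}\bigoplus_{v\in\Sigma}H^1_{/\cF}(K_v,A_n)\\
\xrightarrow{\nu_\Sigma}H^1_{\cF^\ast}(K,A_n^\vee(1))^\vee\to H^1_{(\cF^\Sigma)^\ast}(K,A_n^\vee(1))^\vee\to0,
\end{multline}
where $\lambda_\Sigma$ is localization and $\nu_\Sigma(y)(z)=\sum_{v\in\Sigma}\inv_v(y_v\cup z_v)$.

\begin{definition}
The \emph{Poitou-Tate complex} of $\Sigma$ is
$$\CP{\Sigma}:=\Bigl[H^1_{\cF^\Sigma}(K,A_n)\xrightarrow{\lambda_\Sigma}\bigoplus_{v\in\Sigma}H^1_{/\cF}(K_v,A_n)\Bigr].$$
For $\Sigma=S_f$, its first term is $H^1(G_{K,S},A_n)$.
\end{definition}

\begin{hypothesis}\label{hyp surj}
The map $\nu_\Sigma$ is surjective. Equivalently, the group $H^1_{(\cF^\Sigma)^\ast}(K,A_n^\vee(1))$ is zero.
\end{hypothesis}

Under this hypothesis we use (\ref{PT}) to identify
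$$H^1(\CP{\Sigma})=H^1_\cF(K,A_n),\qquad H^2(\CP{\Sigma})=H^1_{\cF^\ast}(K,A_n^\vee(1))^\vee.$$

\begin{hypothesis}\label{hyp tech}\
\begin{itemize}
\item[(i)] $H^0(K,A)$ and $H^0(K,T^\vee(1))$ vanish.
\item[(ii)] $H^0(K_v,A_v^-)$ and $H^0(K_v,(T_v^+)^\vee(1))$ vanish for $v\in S_p$.
\item[(iii)] $H^1_{\rm ur}(K_v,T)=H^1_f(K_v,T)$ for $v\in S_f\setminus S_p$.
\end{itemize}
\end{hypothesis}

\begin{lemma}\label{lem local}
Assume Hypothesis \ref{hyp tech}. For $M\in\{T,A_n\}$ and $v\in S_f$, the map $\rgamma(K_v,M)\to U_v^-(M)$ induces identifications
$$H^i(U_v^-(M))=\begin{cases}0&\text{if }i\leq0,\\ H^1_{/\cF}(K_v,M)&\text{if }i=1,\\ H^i(K_v,M)&\text{if }i\geq2.\end{cases}$$
\end{lemma}

\begin{proof}
We have $H^i(U_v^+(M))=0$ for $i\geq2$. For $v\mid p$ this follows from (D1), (D2) and Hypothesis \ref{hyp tech}(ii), since $(M_v^+)^\vee\subset(T_v^+)^\vee$. For $v\nmid p$ it holds because $G_{K_v}/I_v\simeq\widehat\ZZ$.

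The image of $H^1(U_v^+(M))$ in $H^1(K_v,M)$ is $H^1_\cF(K_v,M)$. For $v\mid p$ this is the definition. For $v\nmid p$ and $M=T$ it is Hypothesis \ref{hyp tech}(iii). The case $M=A_n$ follows, because $H^2(U_v^+(T))=0$ makes $H^1(U_v^+(T))\to H^1(U_v^+(A_n))$ surjective. The triangle (\ref{triangle}) now gives the lemma for $i\geq1$.

Let $i\leq0$. If $v\mid p$, every $T_v^-/\pi^m$ embeds in $A_v^-$, so neither $A_{n,v}^-$ nor $T_v^-$ has non-zero invariants. If $v\nmid p$, then $H^i(U_v^-(T))=0$ because inflation is bijective on $H^0$ and injective on $H^1$. It follows that $H^i(U_v^-(A_n))\simeq H^{i+1}(U_v^-(T))[\pi^n]$. This is zero even for $i=0$, since $H^1(K_v,T)/H^1_f(K_v,T)$ embeds in the vector space $H^1(K_v,V)/H^1_{\rm ur}(K_v,V)$.
\end{proof}

\subsection{Statement}\label{sec statement}

Assume Hypothesis \ref{hyp tech}. The sequence (\ref{reduction C}) gives injections
$$q_i:H^i(\CN)/\pi^n\to H^i(\CN/\pi^n)$$
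with cokernel $H^{i+1}(\CN)[\pi^n]$. By Lemma \ref{lem local}, sending a cocycle $(x,y)$ to the class of $x$ modulo $\pi^n$ defines
$$\kappa_1:H^1(\CN)/\pi^n\to H^1_\cF(K,A_n).$$

The map $\kappa_2$ is defined by the global cup product, which we write out so that the sign can be checked. Let $H^i_c(-)$ be the cohomology of
$$\Fib\Bigl(\rgamma(G_{K,S},-)\to\bigoplus_{v\in S_f}\rgamma(K_v,-)\Bigr).$$
By (D1) and (D3) for the modules $\mu_{p^m}$, there is a unique isomorphism $\tr:H^3_c(\mu_{p^\infty})\to\QQ_p/\ZZ_p$ with $\tr\circ\,\partial=\sum_v\inv_v$. For $M\in\{T,A_n\}$, the cup product pairing $H^2_c(M)\times H^1(G_{K,S},M^\vee(1))\to\QQ_p/\ZZ_p$ of \cite[\S\S 5.3--5.4]{nekovar} is given on cocycles by
\begin{equation}\label{cup}
\bigl\langle(x,(y_v)_v),z\bigr\rangle=\tr\bigl(x\cup z,(y_v\cup z_v)_v\bigr).
\end{equation}
Taking $x=0$, we get
\begin{equation}\label{cup local}
\langle\partial y,z\rangle=\sum_{v\in S_f}\inv_v(y_v\cup z_v)\qquad\text{for }y\in\bigoplus_{v\in S_f}H^1(K_v,M).
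\end{equation}

The maps $\rgamma(K_v,M)\to U_v^-(M)$ induce $\alpha:H^2_c(M)\to H^2(C(M))$. By Lemma \ref{lem local}, they are bijective on $H^2$, and surjective on $H^1$ with kernel $H^1_\cF(K_v,M)$. Comparing the long exact sequences of the two shifted cones, we find that
$$\bigoplus_{v\in S_f}H^1_\cF(K_v,M)\xrightarrow{\partial}H^2_c(M)\xrightarrow{\alpha}H^2(C(M))\to0$$
is exact. By (\ref{cup local}), the kernel of $\alpha$ is orthogonal to $H^1_{\cF^\ast}(K,M^\vee(1))$. So there is a unique map
\begin{equation}\label{kappa}
\kappa_M:H^2(C(M))\to H^1_{\cF^\ast}(K,M^\vee(1))^\vee\quad\text{with}\quad\kappa_M(\alpha(a))(z)=\langle a,z\rangle.
\end{equation}
Composing $\kappa_T$ with the dual of $H^1_{\cF^\ast}(K,A_n^\vee(1))\to H^1_{\cF^\ast}(K,T^\vee(1))$ defines
$$\kappa_2:H^2(\CN)/\pi^n\to H^1_{\cF^\ast}(K,A_n^\vee(1))^\vee.$$

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp surj} and \ref{hyp tech}. Then there is a canonical $\cR_n$-linear quasi-isomorphism
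$$\varphi:\CP{\Sigma}\to\CN/\pi^n$$
for which the two triangles
$$\xymatrix@C=16pt{
H^1(\CN)/\pi^n\ar[d]_{\kappa_1}\ar[dr]^{q_1}&\\
H^1(\CP{\Sigma})\ar[r]_-{H^1(\varphi)}&H^1(\CN/\pi^n)}
\quad
\xymatrix@C=16pt{
H^2(\CN)/\pi^n\ar[d]_{-\kappa_2}\ar[dr]^{q_2}&\\
H^2(\CP{\Sigma})\ar[r]_-{H^2(\varphi)}&H^2(\CN/\pi^n)}$$
commute. The maps $q_2$ and $\kappa_2$ are bijective.
\end{theorem}

As in \cite{MS}, $\varphi$ will be a map of complexes into an explicit representative of $\CN/\pi^n$.

\begin{remark}\label{rem recover}
We check that this contains the theorem of Macias Castillo and Sano.

(i) Hypothesis \ref{hyp tech} is part of \cite[Hypothesis 2.11]{MS}. Their other assumption \cite[Hypothesis 2.17]{MS} provides a core vertex $\fn$, and $S$ is taken to contain its prime divisors. By definition of a core vertex, Hypothesis \ref{hyp surj} holds for $\Sigma=\{v\mid\fn\}$, and hence for $\Sigma=S_f$. These two choices give the complexes of \cite[Theorem 1.1]{MS} and \cite[Theorem 2.20]{MS} respectively.

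(ii) In \cite{MS}, $\kappa_2$ is obtained in the same way from Nekov\'a\v{r}'s duality map $H^2(\CN)\to H^1_{\cF^\ast}(K,T^\vee(1))^\vee$. That map sends $\alpha(a)$ to $\langle a,\cdot\rangle$, by the compatibility of the cup products on Selmer cochains and on cochains with compact support (\cite[Proposition 6.3.3]{nekovar}; the same normalization is recorded in \cite[\S 2.3.4]{MS}). It is therefore $\kappa_T$.

(iii) Duals of $\cR_n$-modules are written $N^\ast=\Hom_{\cR_n}(N,\cR_n)$ in \cite{MS}. As $\cR_n$ is a finite local Gorenstein ring, $\cR_n^\vee$ is free of rank one, and a generator identifies $N^\ast$ with $N^\vee$ functorially. The resulting identification of $H^1_{\cF^\ast}(K,A_n^\ast(1))^\ast$ with $H^1_{\cF^\ast}(K,A_n^\vee(1))^\vee$ does not depend on the generator, whose two uses cancel.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{sec proof}

Since $\nu_{S_f}$ extends $\nu_\Sigma$, it is also surjective. By (\ref{PT}), the inclusion $\CP{\Sigma}\subset\CP{S_f}$ then induces the identity on both cohomology groups. So we may take $\Sigma=S_f$, and define $\varphi$ in general by restriction. We drop the subscripts from $\lambda$ and $\nu$, and write $f:X\to Y$ for $\loc_{A_n}$, so that $C(A_n)=\Fib(f)$.

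\subsubsection{The localization map}\label{step1}

By Hypothesis \ref{hyp tech}(i) and Lemma \ref{lem local}, $X$ and $Y$ have no cohomology in degrees $\leq0$, and $H^1(f)=\lambda$. By (D1) and the same lemma, they have none in degrees $\geq3$, and $H^2(f)$ is the middle map in (D3) for $N=A_n$.

The cokernel of $H^2(f)$ is thus dual to $H^0(K,A_n^\vee(1))$, which vanishes by Hypothesis \ref{hyp tech}(i). Its kernel is dual to $\Sha^1_S(A_n^\vee(1))=H^1_{(\cF^{S_f})^\ast}(K,A_n^\vee(1))$, which vanishes by Hypothesis \ref{hyp surj}. Hence $H^i(f)$ is bijective for all $i\neq1$.

\subsubsection{The quasi-isomorphism}\label{step2}

Consider the two quotients of $X$
$$X':=[X^1/dX^0\to X^2\to\cdots],\qquad X'':=[X^1/\ker d\to X^2\to\cdots],$$
both beginning in degree one. The kernel of $X'\to X''$ is $H^1(X)$, placed in degree one. The complex $X''$ has the cohomology of $X$ in degrees $\geq2$, and no other. Define $Y'$ and $Y''$ likewise, and let $f':X'\to Y'$ and $f'':X''\to Y''$ be the induced maps.

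By \S\ref{step1}, the maps $X\to X'$ and $Y\to Y'$ are quasi-isomorphisms. Hence so is $\Fib(f)\to\Fib(f')$, and we take $\Fib(f')$ as our representative of $\CN/\pi^n$. For $x\in H^1(X)$ and $y\in H^1(Y)$, put
\begin{equation}\label{phi}
\varphi^1(x):=(x,0),\qquad\varphi^2(y):=(0,-y).
\end{equation}
By (\ref{fib}), we have $d\varphi^1(x)=(0,-\lambda x)=\varphi^2(\lambda x)$ and $d\varphi^2(y)=0$. We obtain an exact sequence of complexes of $\cR_n$-modules
\begin{equation}\label{key}
0\to\CP{S_f}\xrightarrow{\ \varphi\ }\Fib(f')\to\Fib(f'')\to0.
\end{equation}
By \S\ref{step1} again, $f''$ is a quasi-isomorphism. So $\Fib(f'')$ is acyclic, and $\varphi$ is a quasi-isomorphism.

\subsubsection{Commutativity of the diagrams}

Let $(x,y)$ be a $1$-cocycle of $\CN$ with class $c$. The component $y$ has degree zero, so it dies in $Y'$. The image of $(x,y)$ in $\Fib(f')$ is therefore $(\kappa_1(c),0)=\varphi^1(\kappa_1(c))$. This gives the first triangle.

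Let $y\in\bigoplus_{v\in S_f}H^1(K_v,A_n)$, with class $\bar y$ in $H^2(\CP{S_f})$. By (\ref{phi}) we have $H^2(\varphi)(\bar y)=-\alpha(\partial y)$. So (\ref{kappa}) and (\ref{cup local}) give
$$\kappa_{A_n}\bigl(H^2(\varphi)(\bar y)\bigr)(z)=-\sum_{v\in S_f}\inv_v(y_v\cup z_v)=-\nu(\bar y)(z).$$
Under our identification by $\nu$, this says $\kappa_{A_n}=-H^2(\varphi)^{-1}$. If $z$ takes values in $A_n^\vee(1)=T^\vee(1)[\pi^n]$, then (\ref{cup}) for $M=T$ depends only on $(x,(y_v)_v)$ modulo $\pi^n$, and is the same formula for $M=A_n$. Hence
$$\kappa_2=\kappa_{A_n}\circ q_2=-H^2(\varphi)^{-1}\circ q_2,$$
which is the second triangle.

Finally, $H^3(\CN)/\pi^n$ embeds in $H^3(\CN/\pi^n)\simeq H^3(\CP{S_f})=0$. The module $H^3(\CN)$ is finitely generated by (D1) and Lemma \ref{lem local}, so it vanishes by Nakayama's lemma. Thus $q_2$ is bijective, and so is $\kappa_2$. \qed

\section{Complements}\label{sec compl}

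We keep Hypothesis \ref{hyp tech}. The results of this section were not used above.

\subsection{Change of \texorpdfstring{$S$}{S}}

By construction, $\varphi$ is compatible with enlarging $\Sigma$ inside $S_f$. Now let $\widetilde S\supset S$ be a larger finite set, and mark the objects attached to it with a tilde. For $v\in\widetilde S\setminus S$ the condition $\cF$ is the unramified one, so inflation identifies $\CP{\Sigma}$ with its analogue for $\widetilde S$.

For such $v$, the restriction to $G_{K_v}$ of an $i$-cochain $x$ of $G_{K,S}$ is the inflation of a cochain $r_v(x)\in U_v^+(M)^i$. We view $r_v(x)$ in the summand $U_v^+(M)^i$ of $U_v^-(M)^{i-1}$, where its differential is $-x_v-r_v(dx)$. By (\ref{fib}), the formula
$$j(x,y):=\bigl(\Inf(x),\ (y,(r_v(x))_{v\in\widetilde S\setminus S})\bigr)$$
therefore defines a map of complexes $j:C(M)\to\widetilde C(M)$ (compare \cite[Proposition 7.8.8]{nekovar}).

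\begin{proposition}
The map $j$ induces $j':\Fib(f')\to\Fib(\widetilde f')$, and $j'\circ\varphi=\widetilde\varphi$ on $\CP{\Sigma}$. Under Hypothesis \ref{hyp surj}, $j'$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The terms $r_v(x)$ die in $\widetilde Y'$ when $x$ has degree at most one, and they are zero when $x=0$. These two cases cover both the kernel of $\Fib(f)\to\Fib(f')$ and the elements in (\ref{phi}). This gives the first two assertions, and the last follows from Theorem \ref{main} for $S$ and $\widetilde S$.
\end{proof}

Any two choices of $(S,\Sigma)$ lie in a common larger one. In this sense $\varphi$ depends neither on $S$ nor on the choice of a core vertex.

\subsection{Necessity of the vanishing condition}

The definition of $\varphi$ and the sequence (\ref{key}) use only Hypothesis \ref{hyp tech}.

\begin{proposition}
The map $\varphi:\CP{\Sigma}\to\CN/\pi^n$ is a quasi-isomorphism if and only if Hypothesis \ref{hyp surj} holds.
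\end{proposition}

\begin{proof}
Without Hypothesis \ref{hyp surj}, the argument of \S\ref{step1} shows that the only cohomology of $\Fib(f'')$ is $\Sha^1_S(A_n^\vee(1))^\vee$, in degree two. So (\ref{key}) and (\ref{PT}) give an exact sequence
$$0\to\im\nu_{S_f}\to H^2(\CN/\pi^n)\to\Sha^1_S(A_n^\vee(1))^\vee\to0.$$
Suppose that the submodule $H^2(\CP{\Sigma})=\im\nu_\Sigma$ of the first term maps onto the second. Then it equals $\im\nu_{S_f}$, and the third term vanishes. By (\ref{PT}), $\nu_{S_f}$ is then surjective, and hence so is $\nu_\Sigma$. The converse is Theorem \ref{main}.
\end{proof}

\subsection{The core rank}

Let $\Sigma$ be the set of prime divisors of a core vertex in the sense of \cite[Definition 2.16]{MS}. Then Hypothesis \ref{hyp surj} holds, and both terms of $\CP{\Sigma}$ are free over $\cR_n$. The core rank $\chi(\cF)$ is the rank of the first term minus that of the second. The following equality is assumed in \cite[Hypothesis 2.17 and Theorem 3.4]{MS}.

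\begin{corollary}\label{cor rank}
If a core vertex exists, then $\chi(\cF)$ equals
$$\chi(\sF):=\sum_{v\mid\infty}\rank_\cR H^0(K_v,\Hom_\cR(T,\cR)(1))-\sum_{v\in S_p}[K_v:\QQ_p]\rank_\cR T_v^-.$$
\end{corollary}

\begin{proof}
The complex $\CN$ is perfect over $\cR$, with Euler characteristic $-\chi(\sF)$ \cite[Proposition 9.7.2(ii) and Theorem 7.8.6]{nekovar}. By Theorem \ref{main}, its reduction is represented by the complex of free modules $\CP{\Sigma}$, whose Euler characteristic is $-\chi(\cF)$.
\end{proof}

\end{document}
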